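\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Triple junctions for strongly nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct entire minimizers with a triple junction for the vector fractional Allen--Cahn energy in the plane. The result holds for every order $s\in(0,1/2)$, with no symmetry or nondegeneracy assumption on the three-well potential. Such minimizers exist exactly when the wells form an acute triangle. The junction is created by penalizing the distance from a reference configuration of infinite energy, and a topological argument keeps track of it as the penalization is removed.

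We also prove that a planar minimizing cone for a weighted sum of fractional perimeters has at most three sectors, whatever the fractional parameter and the number of phases. For equal weights, the only singular minimizing cone consists of three half-lines meeting at $120$ degrees. This was known for parameters close to the local limit.
\end{abstract}

\maketitle

\section{Introduction}

Triple junctions are the basic singularities of a mixture of several phases. They are seen in soap films and in grain boundaries, and optimal planar networks are assembled from them. In a diffuse model, a junction is an entire solution that approaches a different equilibrium in each of three sectors. It plays in two dimensions the role that a heteroclinic orbit plays in one.

Junctions also arise when particles interact through a slowly decaying kernel. If the decay is slow enough, the interaction survives at large scales, and the interfaces minimize fractional perimeters instead of length, see \cite{CRS,SV1}. One then asks which singularities a minimizing network can have, and whether the diffuse equation has solutions that realize them. We address both questions in the plane.

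\medskip

Our setting is as follows. We fix
\[
s\in\left(0,\tfrac12\right),\qquad K(z):=|z|^{-2-2s}\quad\text{for }z\in\R^2 .
\]
For a ball $B\subset\R^2$ and $u:\R^2\to\R^m$, we put
\[
\K(u;B):=\frac14\iint_{Q_B}|u(x)-u(y)|^2K(x-y)\,dx\,dy,
\qquad Q_B:=\R^4\setminus(B^c\times B^c).
\]
The potential $W\in C^2(\R^m)$ is nonnegative and vanishes exactly on a set $\Z=\{a_1,a_2,a_3\}$ of three points. We also suppose that, for some $M>\max_i|a_i|$,
\begin{equation}\label{growth}
\nabla W(p)\cdot p\ge0\qquad\text{whenever }|p|\ge M .
\end{equation}
The energy $\I(u;B):=\K(u;B)+\int_BW(u)\,dx$ has the Euler--Lagrange system
\begin{equation}\label{system}
\mathrm{P.V.}\int_{\R^2}\big(u(x)-u(y)\big)K(x-y)\,dy+\nabla W(u(x))=0 .
\end{equation}

\begin{definition}
A map $u$ is a \emph{minimizer in $B$} if $\I(u;B)<+\infty$ and $\I(u;B)\le\I(v;B)$ for all $v$ that agree with $u$ outside $B$. It is an \emph{entire minimizer} if this holds for every ball. A \emph{blow-down} of $u$ is a limit in $L^2_{\rm loc}$ of $u(R_k\,\cdot)$, with $R_k\to+\infty$.

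Given a finite set $\Z=\{a_1,\dots,a_N\}$, a \emph{minimizing partition} is a map $v:\R^2\to\Z$ that minimizes $\K$ in every ball among $\Z$-valued maps. Its \emph{phases} are the sets $E_i:=\{v=a_i\}$. It is a \emph{minimizing cone} if it is also homogeneous of degree zero.
\end{definition}

We say that $\Z$ has \emph{weights} $c_1,\dots,c_N>0$ if
\begin{equation}\label{weights}
|a_i-a_j|^2=c_i+c_j\qquad\text{for all }i\ne j .
\end{equation}
In this case
\begin{equation}\label{sumper}
\K(v;B)=\sum_i c_i\,\K(\chi_{E_i};B),
\end{equation}
and $2\K(\chi_E;B)$ is the fractional perimeter of order $2s$ of \cite{CRS}. All positive weights occur: take for $a_i$ orthogonal vectors with $|a_i|^2=c_i$. Three points have weights exactly when they form an acute triangle, and then $c_i=(a_j-a_i)\cdot(a_k-a_i)$ for $\{i,j,k\}=\{1,2,3\}$.

To describe the angles of a junction, let
\[
H(\theta):=2\int_\theta^\pi\int_0^{+\infty}\frac{r\,dr\,d\vartheta}{(1+r^2-2r\cos\vartheta)^{1+s}},\qquad\theta\in(0,2\pi).
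\]
This function is strictly decreasing, with $H(0^+)=+\infty$ and $H(\pi)=0$. Hence, for any $c_1,c_2,c_3>0$, the conditions
\begin{equation}\label{angles}
c_1H(\theta_1)=c_2H(\theta_2)=c_3H(\theta_3),\qquad\theta_1+\theta_2+\theta_3=2\pi
\end{equation}
have exactly one solution. A \emph{triple junction} is a map that takes the values $a_1,a_2,a_3$ on three sectors with vertex at the origin and openings $\theta_1,\theta_2,\theta_3$. It is unique up to rotations and reflections.

Our main result is the following.

\begin{theorem}\label{MAIN}
If $a_1,a_2,a_3$ form an acute triangle, then \eqref{system} has a bounded, continuous solution $u$ that is an entire minimizer and has this property: every sequence $R_k\to+\infty$ has a subsequence along which $u(R_k\,\cdot)$ converges to a triple junction, in $L^2_{\rm loc}(\R^2)$ and locally uniformly away from the three half-lines.

If $a_1,a_2,a_3$ do not form an acute triangle, then every blow-down of every bounded entire minimizer takes at most two values.
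\end{theorem}

Thus the existence of a junction, and its angles, depend on the potential only through the positions of its wells. The proof requires a description of the minimizing cones, which we obtain for any number of phases.

\begin{theorem}\label{CONES}
Let $N\ge2$ and let $\Z$ have weights $c_1,\dots,c_N>0$. Up to null sets, every minimizing cone is of one of the following types:
\begin{itemize}
\item[(i)] it is constant;
\item[(ii)] it has two phases, separated by a line;
\item[(iii)] it is a triple junction of three distinct phases, with the angles given by \eqref{angles} for their weights.
\end{itemize}
The cones (i) and (ii) are always minimizing. The cones (iii) are minimizing if $N=3$ or if all the weights are equal.
\end{theorem}

For equal weights this is a complete classification, and the angles in (iii) are $120$ degrees. Since the blow-ups of fractional isoperimetric clusters are minimizing cones \cite{CM}, it gives the planar Plateau law for such clusters, at the level of blow-ups, for every order.

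\medskip

Let us compare these statements with earlier work. For the classical Laplacian, Bronsard, Gui and Schatzman \cite{BGS} constructed a triple junction solution for symmetric potentials. The symmetry was removed by Alikakos and Geng \cite{AG} and by Sandier and Sternberg \cite{SS}. Finer asymptotics and classification results are in \cite{G1,G2}. In all these papers the limit problem is the classical one for weighted length, whose minimizing cones were already known. For nonlocal systems, connecting orbits on the line were constructed in \cite{DPV0} when $s>1/2$. We are not aware of a previous construction of nonlocal junction solutions.

For two phases, Theorem \ref{CONES} is due to Savin and Valdinoci \cite{SV2}. Colombo and Maggi \cite{CM} developed the existence and regularity theory of fractional clusters. The closest result to Theorem \ref{CONES} is that of Cesaroni and Novaga \cite{CN}. They prove that the $120$ degree junction is the only singular minimizing cone when $2s$ is sufficiently close to $1$, by passing to the classical perimeter. They also consider weighted perimeters and determine the angles of a cone with three sectors. For general $s$ there is no classical problem to compare with, and, as far as we know, the other cones had not been excluded.

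\medskip

Our starting point is the scheme used by Dipierro, Patrizi and Valdinoci \cite{DPV} to construct heteroclinics of infinite energy. They measure the energy relative to a reference profile, tie the competitors to this profile by an $L^2$ penalization, and remove the penalization at the end. We use these ideas as follows.
\begin{itemize}
\item We penalize the distance from a reference map with three sectors. This replaces Dirichlet data, which are awkward here because nonlocal interfaces can stick to the boundary \cite{DSV}. Since the penalized problem is posed in the whole plane, the junction has no boundary to escape to.
\item In \cite{DPV}, obstacles and an oscillating coefficient hold the transition in place as the penalization vanishes. Our equation is translation invariant, so we follow the junction instead. A degree argument gives a point near which all three phases are present, and a density estimate propagates this to all larger scales. A topological choice of the center also appears in \cite{SS}.
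\item To classify cones, we compute the renormalized energy of configurations in which different parts of the cone are translated by different vectors. The translations are cut off at large distance as in \cite{SV2}. The comparison of minima and maxima used there is not available for three phases with positive weights, and we replace it by two other arguments. If a phase fills two sectors, the cone splits into two parts, and the energy of their relative translations has \emph{zero average over directions}. If there are four or more sectors, they can be translated so that they overlap, and cutting off the overlaps lowers the energy.
\end{itemize}

We do not prove that the orientation of the junction in Theorem \ref{MAIN} is independent of the subsequence, and we do not treat $s\ge1/2$. For $N\ge4$ and unequal weights, we do not decide which of the cones (iii) are minimizing.

\medskip

The paper is arranged as follows. Section \ref{S:not} collects notation. Sections \ref{S:en}--\ref{S:clean} contain energy estimates, the analysis of blow-downs, and density estimates. Sections \ref{S:def}--\ref{S:obt} deal with cones. The penalized problem is studied in Section \ref{S:pen}. In Section \ref{S:end} we remove the penalization and prove both theorems. An elementary rounding lemma is proved in the Appendix.

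\section{Notation}\label{S:not}

\begin{itemize}
\item Sets and maps are identified up to null sets. We write $\K(E;B):=\K(\chi_E;B)$ and
\begin{align*}
L(E,F)&:=\iint_{E\times F}K(x-y)\,dx\,dy,\\
\B(f,g)&:=\iint_{\R^4}\big(f(x)-f(y)\big)\cdot\big(g(x)-g(y)\big)K(x-y)\,dx\,dy .
\end{align*}
Since $s<1/2$, we have $L(B_r,B_r^c)=Cr^{2-2s}<+\infty$.

\item Let $\tilde f,\tilde g$ be obtained from $f,g$ by exchanging their values on a set $S$, and let $w:=g-f$. Expanding the squares gives
\begin{multline}\label{swap}
\K(\tilde f;B)+\K(\tilde g;B)-\K(f;B)-\K(g;B)\\
=\iint_{(S\times S^c)\cap Q_B}w(x)\cdot w(y)\,K(x-y)\,dx\,dy .
\end{multline}

\item Let $\omega_1,\omega_2,\omega_3$ be unit vectors at mutual angles of $120$ degrees. The \emph{reference map} $u^\sharp$ equals $a_i$ where $x\cdot\omega_i=\max_j x\cdot\omega_j$. We call $\G$ the set of its translates. Every sequence in $\G$ has an a.e.\ convergent subsequence.

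\item For $\lambda\in(0,+\infty]$, $\mu\ge0$ and $g:\R^2\to\Z$, we set
\[
\I_{\lambda,\mu,g}(u;B):=\K(u;B)+\lambda\int_BW(u)\,dx+\mu\int_B|u-g|^2\,dx .
\]
When $\lambda=+\infty$, the second term stands for the constraint $u\in\Z$. When $\mu=0$, we write $\I_\lambda$. Minimizers are defined as for $\I=\I_1$.

\item If $u$ is an entire minimizer of $\I_{\lambda,\mu,g}$, then $u(x_0+r\,\cdot)$ is an entire minimizer for the parameters
\begin{equation}\label{scaling}
\lambda r^{2s},\qquad\mu r^{2s},\qquad g(x_0+r\,\cdot).
\end{equation}
The set $\G$ is invariant under this operation.

\item By \eqref{growth}, projecting the values of a map onto $\{|p|\le M\}$ does not increase $\I_{\lambda,\mu,g}$. All the minimizers of $\I_{\lambda,\mu,g}$ considered below satisfy $|u|\le M$. Since $M$ can be enlarged, this includes any given bounded minimizer.
\end{itemize}

\section{Energy estimates and compactness}\label{S:en}

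The kernel is integrable across a circle, so competitors can be glued without any interpolation.

\begin{lemma}\label{L:energy}
Let $u$ be a minimizer of $\I_{\lambda,\mu,g}$ in a ball $B$ of radius $r$. Then
\[
\I_{\lambda,\mu,g}(u;B)\le C(r^{2-2s}+\mu r^2).
\]
If $g\in\G$ and $r=1$, then $\I_{\lambda,\mu,g}(u;B)\le C_*$. The constants depend only on $s$ and $M$.
\end{lemma}

\begin{proof}
Replace $u$ in $B$ by $a_1$ for the first bound, and by $g$ for the second. The interaction between $B$ and $B^c$ is at most $2M^2L(B,B^c)$. The phases of $g\in\G$ cut a unit ball into at most three convex sets, whose fractional perimeters are uniformly bounded.
\end{proof}

\begin{lemma}\label{L:comp}
Let $u_k$ be a minimizer of $\I_{\lambda_k,\mu_k,g_k}$ in $B_{r_k}$, with $r_k\to+\infty$. Suppose that $\lambda_k\to\lambda\in(0,+\infty]$, $\mu_k\to\mu<+\infty$ and $g_k\to g$ a.e. Then a subsequence converges, a.e.\ and in $L^2_{\rm loc}$, to an entire minimizer $u$ of $\I_{\lambda,\mu,g}$. Along this subsequence, for every ball $B$,
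\[
\I_{\lambda_k,\mu_k,g_k}(u_k;B)\to\I_{\lambda,\mu,g}(u;B).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:energy}, the sequence is bounded in $H^s_{\rm loc}$, so a subsequence converges a.e.\ to some $u$. If $\lambda=+\infty$, then $W(u)=0$ a.e.

Let $v$ be a competitor for $u$ in $B$, with finite energy and $|v|\le M$. Let $v_k:=v$ in $B$ and $v_k:=u_k$ outside $B$. Fatou's lemma, minimality and dominated convergence give
\begin{align*}
\I_{\lambda,\mu,g}(u;B)&\le\liminf_k\I_{\lambda_k,\mu_k,g_k}(u_k;B)\le\limsup_k\I_{\lambda_k,\mu_k,g_k}(u_k;B)\\
&\le\lim_k\I_{\lambda_k,\mu_k,g_k}(v_k;B)=\I_{\lambda,\mu,g}(v;B).
\end{align*}
So $u$ is a minimizer. The choice $v=u$ gives the convergence of the energies.
\end{proof}

\section{Asymptotics of minimizers}\label{S:asy}

A bounded entire minimizer of $\I$ solves \eqref{system}. It is therefore uniformly H\"older continuous in $\R^2$, by \cite[Proposition 2.9]{Sil}. To study it at infinity we use the monotonicity argument of \cite{CRS,CC}, which we recall for systems.

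\begin{proposition}\label{P:blow}
Let $u$ be a bounded entire minimizer of $\I$. Every sequence $R_k\to+\infty$ has a subsequence along which $u(R_k\,\cdot)$ converges to a minimizing cone. If some blow-down is constant, then $u$ is equal to that constant.
\end{proposition}

\begin{proof}
The map $u_R:=u(R\,\cdot)$ minimizes $\I_{R^{2s}}$. By Lemma \ref{L:comp}, a subsequence of $u_{R_k}$ converges to a minimizing partition $v$.

For $X=(x,t)\in\R^3_+$, let $U(X)$ be the extension of $u$ by the Poisson kernel $c_st^{2s}(|x|^2+t^2)^{-1-s}$. We use the following standard facts, see \cite{CS}, \cite[Section 7]{CRS} and \cite[Section 2]{MSW}. There is $d_s>0$ such that, if $Z\in H^1(\R^3_+,t^{1-2s})$ has bounded support and trace $z$, then
\[
d_s\int t^{1-2s}\nabla U\cdot\nabla Z=\tfrac12\B(u,z),\qquad
d_s\int t^{1-2s}|\nabla Z|^2\ge\tfrac12\B(z,z).
\]
Moreover, equality holds in the second relation if $Z$ is replaced by the Poisson extension of $z$. Let $\mathbb B_R^+$ be the upper half-ball of radius $R$ and $\Sigma_R$ the curved part of its boundary. It follows that $U$ minimizes
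\[
\Psi(R):=\frac{d_s}2\int_{\mathbb B_R^+}t^{1-2s}|\nabla U|^2+\int_{B_R}W(u)
\]
among maps with the same values on $\Sigma_R$. Comparing with $U(RX/|X|)$, we get for a.e.\ $R$
\[
\Psi(R)\le\frac{R}{2-2s}\,\frac{d_s}2\int_{\Sigma_R}t^{1-2s}\big(|\nabla U|^2-|\partial_rU|^2\big)+\frac R2\int_{\partial B_R}W(u).
\]
Therefore $\Phi(R):=R^{2s-2}\Psi(R)$ satisfies
\begin{equation}\label{mono}
\Phi'(R)\ge\frac{d_s}2R^{2s-2}\int_{\Sigma_R}t^{1-2s}|\partial_rU|^2 .
\end{equation}

We also have, for every $a\in\R^m$,
\begin{equation}\label{Phibound}
\Phi(R)\le C\,\I_{R^{2s}}(u_R;B_2)+C\int_{\R^2}\frac{|u_R-a|^2}{(1+|x|)^{2+2s}}\,dx .
\end{equation}
To see this, scale to $R=1$ and split $u_R-a$ with a cut-off function supported in $B_{7/4}$ and equal to $1$ in $B_{3/2}$. The squared $H^s$ norm of the inner part is bounded by the right-hand side of \eqref{Phibound}. In $\mathbb B_1^+$, the gradient of the extension of the outer part is at most $Ct^{2s-1}\int|u_R-a|(1+|x|)^{-2-2s}dx$, and $t^{1-2s}t^{4s-2}$ is integrable.

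By \eqref{Phibound} and Lemma \ref{L:energy}, $\Phi$ is bounded. Hence, by \eqref{mono},
\[
\int_{\{|X|>\rho\}}|X|^{2s-2}t^{1-2s}|\partial_rU|^2\to0\qquad\text{as }\rho\to+\infty .
\]
The integrand is scale invariant, and $U(R_k\,\cdot)$ converges smoothly in the open half-space to the extension of $v$. So this extension has no radial derivative, and $v$ is a cone.

Finally, suppose that $v\equiv a$. Then the right-hand side of \eqref{Phibound} tends to zero along the subsequence, by Lemma \ref{L:comp}. Since $\Phi$ is nondecreasing, it vanishes identically, and $u\equiv a$.
\end{proof}

\section{Clean balls}\label{S:clean}

Here we show that a phase which is scarce in a ball is absent from a smaller ball. Statements of this kind are known as infiltration lemmas, see \cite{Leo,CM}. The iteration below is that of \cite[Theorem 4.1]{CRS}.

\begin{lemma}\label{L:iter}
Given $C_0$, there is $\sigma>0$ with the following property. If $|F\cap B_1|\le\sigma$ and
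\begin{equation}\label{hypF}
L(F\cap B_r,F^c)\le C_0\,L(F\cap B_r,F\setminus B_r)\qquad\text{for all }r\in(0,1),
\end{equation}
then $|F\cap B_{1/2}|=0$.
\end{lemma}

\begin{proof}
Let $S:=F\cap B_r$ and $V(r):=|S|$. By rearrangement, $\int_{S^c}K(x-y)\,dy\ge c|S|^{-s}$ for every $x$. Hence
\[
cV(r)^{1-s}\le L(S,S^c)\le(C_0+1)L(S,B_r^c)\le C\int_S(r-|x|)^{-2s}\,dx .
\]
Integrating in $r$, we obtain $\int_0^tV^{1-s}\le CV(t)$ for $t\le1$. Thus $V_k:=V(2^{-1}+2^{-k-1})$ satisfies $V_{k+1}\le(C2^kV_k)^{1/(1-s)}$. This forces $V_k\to0$ if $V_0$ is small.
\end{proof}

\begin{lemma}\label{L:sharp}
There is $\sigma\in(0,\pi/12)$, depending only on $s$ and $\Z$, such that the following statements hold.
\begin{itemize}
\item[(a)] If $v$ is a minimizing partition and $|B_1\setminus E_i|\le\sigma$, then $v=a_i$ in $B_{1/2}$.
\item[(b)] Let $\Z$ be an acute triangle and $v$ an entire minimizer of $\I_{\infty,\mu,g}$. Suppose that either $\mu=0$, or $g\ne a_i$ a.e.\ in $B_1$. If $|E_i\cap B_1|\le\sigma$, then $|E_i\cap B_{1/2}|=0$.
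\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $F:=E_i^c$ and replace $v$ by $a_i$ on $S:=F\cap B_r$. The energy of the pairs in $S\times S$ does not increase. We gain at least $cL(S,F^c)$ and lose at most $CL(S,F\setminus B_r)$. So minimality gives \eqref{hypF}.

For (b), let $i=3$, $F:=E_3$ and $S:=F\cap B_r$. Consider the two competitors obtained by replacing $v$ on $S$ by $a_1$ and by $a_2$. We average their energies with the coefficients $p_1:=c_2/(c_1+c_2)$ and $p_2:=c_1/(c_1+c_2)$. By \eqref{weights},
\[
p_1|a_1-a_l|^2+p_2|a_2-a_l|^2-|a_3-a_l|^2=-c_3\qquad\text{for }l=1,2 .
\]
This identity shows that, on average, the penalization term does not increase. It also shows that the average change of $\K$ is at most
\[
-\tfrac12c_3L(S,F^c)+CL(S,F\setminus B_r).
\]
Again \eqref{hypF} follows, with a constant independent of $\mu$.
\end{proof}

We now transfer (b) to the diffuse problem. Let
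\[
\delta:=\tfrac12\min_{i\ne j}|a_i-a_j|,\qquad
D_i(u;x,r):=\frac1{r^2}\int_{B_r(x)}\Big(1-\frac{|u-a_i|}\delta\Big)_+\,dy .
\]
The density $D_i$ is continuous in $x$, and is continuous under a.e.\ convergence of $u$. For a $\Z$-valued map, it equals $r^{-2}|E_i\cap B_r(x)|$.

\begin{lemma}\label{L:diffuse}
Let $\Z$ be an acute triangle and $\Lambda>0$. There is $\lambda_0$ with the following property. Let $u$ be an entire minimizer of $\I_{\lambda,\mu,g}$, with $\lambda\ge\lambda_0$, $\mu\le\Lambda$ and $g\in\G$. Suppose that either $\mu=0$, or $g\ne a_i$ a.e.\ in $B_1$. Then
\[
D_i(u;0,1)\le\sigma\quad\text{implies}\quad D_i(u;0,\tfrac12)\le\tfrac\sigma2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_k$ with $\lambda_k\to+\infty$. Along a subsequence, $i$ is fixed, the same alternative holds for all $k$, and $\mu_k$ and $g_k$ converge. By Lemma \ref{L:comp}, $u_k$ converges along a further subsequence to a map $v$ as in Lemma \ref{L:sharp}(b). Then $D_i(u_k;0,\frac12)\to0$, a contradiction.
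\end{proof}

\section{Translations with a cut-off}\label{S:def}

Fix $\zeta\in C_0^\infty(B_1,[0,1])$ with $\zeta=1$ in $B_{1/2}$. For $e$ in a bounded subset of $\R^2$ and $R$ large, set
\[
\zeta_R(x):=\zeta(x/R),\qquad T_e(x):=x+\zeta_R(x)\,e .
\]
The map $T_e$ is a diffeomorphism, and is the identity outside $B_R$. The first estimate below goes back to \cite{SV2}.

\begin{lemma}\label{L:def}
Let $f$ be bounded and homogeneous of degree zero, with $\K(f;B_1)<+\infty$. Then
\begin{equation}\label{def1}
\big|\K(f\circ T_e;B_R)+\K(f\circ T_{-e};B_R)-2\K(f;B_R)\big|\le CR^{-2s}.
\end{equation}
If $|D^jh|\le C'R^{-2s-j}$ for $j=0,1,2$, then
\begin{equation}\label{def2}
\Big|\int_{\R^2}\big(f\circ T_e+f\circ T_{-e}-2f\big)\cdot h\,dx\Big|\le CR^{-2s}.
\end{equation}
The constant $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
The inverse $S_e$ of $T_e$ satisfies $S_e(x)=x-\zeta_R(S_e(x))e$. Hence
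\[
S_e(x)=x-\zeta_R(x)e+r_e(x),\qquad|r_e|\le CR^{-1},\qquad|Dr_e|\le CR^{-2},
\]
and its Jacobian is $J_e=1-e\cdot\nabla\zeta_R+O(R^{-2})$. It follows that
\[
K\big(S_e(x)-S_e(y)\big)J_e(x)J_e(y)=K(x-y)\big(1+\ell_e(x,y)+O(R^{-2})\big),
\]
where $\ell_e$ is linear in $e$. After a change of variables, the terms $\ell_{\pm e}$ cancel in \eqref{def1}. What remains is at most $CR^{-2}\K(f;B_R)=CR^{-2s}$.

In the same way, the integral in \eqref{def2} equals
\[
\int_{B_R}f\cdot\big((h\circ S_e)J_e+(h\circ S_{-e})J_{-e}-2h\big)\,dx,
\]
and the expression in parentheses is $O(R^{-2-2s})$.
\end{proof}

\section{Reduction to one sector for each phase}\label{S:one}

In this section and the next, $\Z$ has $N$ points and weights $c_1,\dots,c_N$. The energy of a $\Z$-valued map depends only on the mutual distances of these points. So we may assume that the $a_i$ are orthogonal, with $|a_i|^2=c_i$.

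\begin{proposition}\label{P:one}
Each nonempty phase of a nonconstant minimizing cone is a single sector.
\end{proposition}

\begin{proof}
Let $v$ be the cone. By Lemma \ref{L:sharp}(a) and the Lebesgue density theorem, almost every direction has a neighborhood in $S^1$ on which $v$ is constant. We call \emph{arcs of phase $i$} the connected components of the open set of directions near which $v=a_i$. It suffices to show that no phase has two arcs.

Suppose that phase $1$ has two arcs. Remove from $S^1$ a closed subarc of positive length from each of them. Let $A$ and $A'$ be the sectors over the two arcs that remain, and put
\[
\varphi:=(v-a_1)\chi_A,\qquad\psi:=(v-a_1)\chi_{A'} .
\]
Then $v=a_1+\varphi+\psi$. Neither $\varphi$ nor $\psi$ vanishes identically, since the two arcs are distinct. Both satisfy the assumptions of Lemma \ref{L:def}. Moreover, for some $C_1$,
\begin{equation}\label{sep}
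|x|+|y|\le C_1|x-y|\qquad\text{for all }x\in A,\ y\in A' .
\end{equation}
For $e\in S^1$, we translate the first part only, and consider
\[
v_e:=a_1+\varphi\circ T_e+\psi .
\]
We write $\langle\cdot\rangle$ for the average over $e\in S^1$.

\smallskip
\emph{Step 1. The correlation of the two parts.} Let
\[
\Gamma(z):=\int_{\R^2}\varphi(x+z)\cdot\psi(x)\,dx .
\]
By \eqref{sep}, the integrand vanishes for $|x|>C_1|z|$. It is at least $c_1$ where both factors are nonzero, because $(a_i-a_1)\cdot(a_j-a_1)\ge c_1$ for $i,j\ne1$. So $\Gamma$ is nonnegative, locally bounded, homogeneous of degree two, and not a.e.\ zero. Its mean on the circle $\{|z|=t\}$ is therefore $\kappa t^2$, with $\kappa>0$.

Define $G_0(z):=\langle\Gamma(z+e)\rangle-\Gamma(z)$. Averaging over rotations of $z$, and using $\langle|z+e|^2\rangle-|z|^2=1$, we find that
\begin{equation}\label{mean}
\text{$G_0(0)=\kappa$, and $G_0$ has mean $\kappa$ on every circle centered at $0$.}
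\end{equation}

\smallskip
\emph{Step 2. The renormalized energy has zero average.} We claim that
\begin{equation}\label{zeroavg}
\big\langle\K(v_e;B_R)\big\rangle-\K(v;B_R)=O(R^{-2s}).
\end{equation}
Let $w:=\langle\varphi\circ T_e\rangle-\varphi$, which is supported in $B_R$. The left-hand side of \eqref{zeroavg} equals
\[
\big\langle\K(\varphi\circ T_e;B_R)\big\rangle-\K(\varphi;B_R)+\tfrac12\B(w,\psi).
\]
By \eqref{def1}, we only need to estimate the last term. Put $G(z):=\int w(x+z)\cdot\psi(x)\,dx$. Then
\begin{equation}\label{Bw}
\tfrac12\B(w,\psi)=\lim_{\varrho\searrow0}\int_{\{|z|>\varrho\}}K(z)\big(G(0)-G(z)\big)\,dz .
\end{equation}
In the integrals defining $G(z)$ and $G_0(z)$, only points with $|x|\le C_1(|z|+1)$ contribute, by \eqref{sep}. Also, $T_e$ is the translation by $e$ in $B_{R/2}$. Hence there is $b>0$ such that, for large $R$,
\[
G(z)=G_0(z)\qquad\text{if }|z|\le2bR .
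\]
Split $K=K'+K''$ by a smooth radial cut-off at scale $R$, so that $K'$ is supported in $B_{2bR}$ and $K''$ vanishes in $B_{bR}$. By \eqref{mean}, the contribution of $K'$ to \eqref{Bw} is zero for every $\varrho$. The contribution of $K''$ is
\[
\kappa\int_{\R^2}K''\,dz-\int_{\R^2}w\cdot(K''*\psi)\,dx .
\]
We have $\|D^jK''\|_{L^1}\le CR^{-2s-j}$ for $j=0,1,2$. So the first term is $O(R^{-2s})$, and the second is $O(R^{-2s})$ by \eqref{def2}. This proves \eqref{zeroavg}.

\smallskip
\emph{Step 3. Returning to admissible values.} The map $v_e$ takes values in
\[
\mathcal V:=\{a_i+a_j-a_1:\ 1\le i,j\le N\}\supset\Z .
\]
It lies outside $\Z$ exactly on the overlap
\[
O_e:=\{x:\ \varphi(x+e)\ne0\ \text{ and }\ \psi(x)\ne0\}\subset B_{C_1}.
\]
Since $\kappa>0$, we have $\langle|O_e|\rangle>0$. Fix a ball $D$ at distance greater than $1$ from $A\cup A'$. Then $v_e=a_1$ in $D$ for all $e$ and $R$.

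Let $\pi:\mathcal V\to\Z$ be the random map of Lemma \ref{L:round}. Every realization of $\pi\circ v_e$ is $\Z$-valued and agrees with $v$ outside $B_R$. By minimality and Lemma \ref{L:round},
\[
\K(v;B_R)\le\mathbb E\,\K(\pi\circ v_e;B_R)\le\K(v_e;B_R)-\tfrac32c_1L(O_e,D).
\]
Averaging over $e$ and using \eqref{zeroavg}, we get $\langle L(O_e,D)\rangle\le CR^{-2s}$. The left-hand side is positive and independent of $R$. This is a contradiction for large $R$.
\end{proof}

\section{Exclusion of four or more sectors}\label{S:four}

\begin{proposition}\label{P:list}
Every minimizing cone is of one of the types (i)--(iii) in Theorem \ref{CONES}.
\end{proposition}

\begin{proof}
Let $v$ be nonconstant. By Proposition \ref{P:one}, after relabeling, its nonempty phases are sectors $E_1,\dots,E_k$, in cyclic order. Let $\theta_1,\dots,\theta_k$ be their openings.

\smallskip
\emph{Step 1. The angles.} Under a deformation supported where $\partial E$ is smooth, the first variation of the fractional perimeter of $E$ is the integral over $\partial E$ of the normal velocity times
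\[
\mathrm{P.V.}\int_{\R^2}(\chi_{E^c}-\chi_E)(y)\,K(x-y)\,dy,
\]
see \cite[Section 6]{FFMMM}. This quantity vanishes for a half-plane. Subtracting the tangent half-plane, we see that it equals $H(\theta)|x|^{-2s}$ on both sides of a sector of opening $\theta$.

We deform the common side of two adjacent sectors and use \eqref{sumper}. This shows that $c_iH(\theta_i)$ does not depend on $i$. If $k=2$, then $H(\theta_2)=-H(\theta_1)$, and so $\theta_1=\theta_2=\pi$. If $k\ge3$, some opening is less than $\pi$, so the common value is positive and all the openings are less than $\pi$. For $k=3$ we obtain \eqref{angles}. It remains to exclude $k\ge4$.

\smallskip
\emph{Step 2. Cutting by a half-plane.} Let $\Pi$ be a half-plane, and let $E$ be a set with $\K(E;B_R)<+\infty$ and $E\setminus\Pi\subset B_R$. Half-planes are minimizing \cite[Corollary 5.3]{CRS}, so $\K(E\cup\Pi;B_R)\ge\K(\Pi;B_R)$. By \eqref{swap}, with $S=E\setminus\Pi$, we conclude that
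\begin{equation}\label{cut}
\K(E\cap\Pi;B_R)\le\K(E;B_R)-L(E\setminus\Pi,\Pi\setminus E).
\end{equation}

\smallskip
\emph{Step 3. Two competitors.} Let $k\ge4$, with indices taken modulo $k$. Since all the openings are less than $\pi$, the unit vectors along the $k$ half-lines have a vanishing linear combination with positive coefficients. They are therefore the outer normals of a convex polygon. Its vertices $p_1,\dots,p_k$ can be labeled so that
\[
E_i=\{x:\ (p_i-p_j)\cdot x>0\ \text{ for }j=i\pm1\},
\]
and
\begin{equation}\label{far}
(p_i-p_j)\cdot x\ge c|x|\qquad\text{for }x\in E_i\ \text{ and }\ j\notin\{i-1,i,i+1\}.
\end{equation}
Put $h_1:=1$ and $h_i:=0$ for $i\ne1$. For each choice of sign, define
\[
F_i^\pm:=\big\{x:\ (p_i-p_j)\cdot x\pm(h_i-h_j)\zeta_R(x)>0\ \text{ for all }j\ne i\big\}.
\]
This is the set where $p_i\cdot x\pm h_i\zeta_R(x)$ is the largest of these $k$ functions. For large $R$ the functions coincide only on null sets. So the $F_i^\pm$ form a partition, which agrees with that of $v$ outside $B_R$.

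Let $e_i\in\R^2$ solve the two independent equations $(p_i-p_j)\cdot e_i=h_i-h_j$, for $j=i\pm1$. The two inequalities with $j=i\pm1$ in the definition of $F_i^\pm$ describe exactly the set
\[
\tilde E_i^\pm:=T_{\pm e_i}^{-1}(E_i).
\]
This set lies within distance $|e_i|$ of $E_i$. By \eqref{far}, the remaining inequalities hold on $\tilde E_i^\pm$ outside a ball independent of $R$. The same is true with $1$ in place of $\zeta_R$, and $\zeta_R=1$ inside that ball. Consequently
\[
F_i^\pm=\tilde E_i^\pm\cap\bigcap_{j\notin\{i-1,i,i+1\}}\Pi_{ij}^\pm,\qquad
\Pi_{ij}^\pm:=\{(p_i-p_j)\cdot x\pm(h_i-h_j)>0\},
\]
and each set $\tilde E_i^\pm\setminus\Pi_{ij}^\pm$ is contained in $B_R$. Applying \eqref{cut} repeatedly, we get $\K(F_i^\pm;B_R)\le\K(\tilde E_i^\pm;B_R)$.

One of these inequalities is strict by a fixed amount. Since $k\ge4$, we have $e_3=0$, so $\tilde E_3^+=E_3$, and the first cut can be made with $\Pi:=\Pi_{31}^+=\{(p_3-p_1)\cdot x>1\}$. The set $E_3\setminus\Pi$ contains the tip of $E_3$. The set $\Pi\setminus E_3$ has positive measure because $\theta_3<\pi$. So $\gamma:=L(E_3\setminus\Pi,\Pi\setminus E_3)$ is positive and independent of $R$.

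By minimality, \eqref{sumper} and \eqref{def1},
\[
2\K(v;B_R)\le\sum_\pm\sum_ic_i\,\K(F_i^\pm;B_R)\le2\K(v;B_R)+CR^{-2s}-c_3\gamma .
\]
This is impossible for large $R$.
\end{proof}

\section{The case of a triangle that is not acute}\label{S:obt}

In this case the wells can be ordered so that the comparison of minima and maxima of \cite{SV2} applies.

\begin{proposition}\label{P:obt}
Let $\Z=\{a_1,a_2,a_3\}$, with $(a_1-a_2)\cdot(a_3-a_2)\le0$. Then every minimizing cone takes at most two values.
\end{proposition}

\begin{proof}
Order the wells as $a_1\prec a_2\prec a_3$. Put $b:=a_2-a_1$ and $b':=a_3-a_2$, so that $b\cdot b'\ge0$. Let $v$ be a minimizing cone and $e\in S^1$. By \eqref{def1} and minimality,
\[
\K(v\circ T_e;B_R)\le\K(v;B_R)+CR^{-2s}.
\]
Let $w:=v\circ T_e-v$. Exchange $v$ and $v\circ T_e$ on $S:=\{v\circ T_e\succ v\}$. Both resulting maps are competitors for $v$, so \eqref{swap} gives
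\[
\iint_{S\times S^c}w(x)\cdot w(y)\,K(x-y)\,dx\,dy\ge-CR^{-2s}.
\]
On $S$ we have $w\in\{b,b',b+b'\}$, and on $S^c$ we have $-w\in\{0,b,b',b+b'\}$. So the integrand is nonpositive.

If both $E_1\setminus(E_1-e)$ and $(E_1-e)\setminus E_1$ had positive measure, we could take bounded subsets of them of positive measure. For large $R$, we would have $w\in\{b,b+b'\}$ on the first subset and $-w\in\{b,b+b'\}$ on the second. The integral would then be at most a negative constant independent of $R$, a contradiction.

Hence $\mathcal C:=\{e\in\R^2:\ E_1+e\subset E_1\}$ satisfies $\mathcal C\cup(-\mathcal C)=\R^2$. It is a closed cone and $S^1$ is connected, so $\mathcal C\cap(-\mathcal C)$ contains a line. The cone $E_1$ is invariant along this line. It is therefore empty, a half-plane, or the whole plane. The same holds for $E_3$, with $b'$ in place of $b$. Since $E_1$ and $E_3$ are disjoint, the three phases cannot all be nonempty.
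\end{proof}

\section{Minimization for a penalized problem}\label{S:pen}

From now on, $\Z$ is an acute triangle.

\begin{lemma}\label{L:exist}
For all $\lambda,\mu\in(0,+\infty)$, the functional $\I_{\lambda,\mu,u^\sharp}$ has an entire minimizer with $|u|\le M$.
\end{lemma}

\begin{proof}
Minimize $\I_{\lambda,\mu,u^\sharp}(\cdot\,;B_r)$ among maps equal to $u^\sharp$ outside $B_r$. The map $u^\sharp$ has finite energy in $B_r$. After projection, a minimizing sequence is bounded by $M$ and bounded in $H^s(B_r)$. So a minimizer exists, by compactness and Fatou's lemma. Now let $r\to+\infty$ and use Lemma \ref{L:comp}.
\end{proof}

We fix the parameters in the following order. The constants $C_*$ and $\sigma$ come from Lemmas \ref{L:energy} and \ref{L:sharp}. We set $\Lambda:=C_*/(\sigma\delta^2)$ and take the corresponding $\lambda_0$ from Lemma \ref{L:diffuse}. Finally, we choose $\lambda_1\ge\lambda_0$ so large that every entire minimizer of $\I_{\lambda_1,\mu,g}$, with $\mu\ge0$ and $g\in\G$, satisfies
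\begin{equation}\label{cover}
\sum_{i=1}^3D_i(u;0,1)\ge\frac\pi4>3\sigma .
\end{equation}
This is possible because $\int_{B_1}W(u)\le C_*/\lambda_1$. Indeed, for large $\lambda_1$, this bound gives $\operatorname{dist}(u,\Z)\le\delta/2$ on at least half of $B_1$.

The next result produces a unit ball in which all three phases are present, with an arbitrarily weak penalization.

\begin{proposition}\label{P:triple}
Let $n\ge1$ be an integer and $\mu_n:=\Lambda2^{-2sn}$. There are $g_n\in\G$ and an entire minimizer $u_n$ of $\I_{\lambda_1,\mu_n,g_n}$ such that
\[
D_i(u_n;0,1)>\sigma\qquad\text{for }i=1,2,3 .
\]
\end{proposition}

\begin{proof}
Let $u$ be given by Lemma \ref{L:exist}, with $\lambda:=\lambda_12^{2sn}$ and $\mu:=\Lambda$. Let $\Delta$ be the closed triangle with vertices $2\omega_1,2\omega_2,2\omega_3$. The side $\Delta_i$ opposite to $2\omega_i$ lies on the line $\{x\cdot\omega_i=-1\}$.

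Take $x\in\Delta_i$. Then $u^\sharp\ne a_i$ in $B_1(x)$, so in this ball $|u-a_i|<\delta$ implies $|u-u^\sharp|>\delta$. By Lemma \ref{L:energy},
\[
D_i(u;x,1)\le\frac1{\delta^2}\int_{B_1(x)}|u-u^\sharp|^2\le\frac{C_*}{\Lambda\delta^2}=\sigma .
\]
By \eqref{scaling}, Lemma \ref{L:diffuse} applies to $u(x+2^{-l}\,\cdot)$ for $l=0,\dots,n-1$. Using it successively at these scales, we obtain
\begin{equation}\label{side}
D_i(u;x,2^{-n})\le\sigma\qquad\text{for all }x\in\Delta_i .
\end{equation}

Consider the continuous functions $f_i(x):=\big(D_i(u;x,2^{-n})-\sigma\big)_+$. By \eqref{scaling} and \eqref{cover}, their sum is positive everywhere. So
\[
F(x):=\frac{\sum_if_i(x)\,2\omega_i}{\sum_if_i(x)}
\]
is a continuous map of $\Delta$ into itself. By \eqref{side}, it maps each side into itself. Its restriction to $\partial\Delta$ is therefore homotopic to the identity within $\partial\Delta$, and $F$ is onto.

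Choose $x_n$ with $F(x_n)=0$. Then $f_1(x_n)=f_2(x_n)=f_3(x_n)>0$, and $u_n:=u(x_n+2^{-n}\,\cdot)$ has the required properties.
\end{proof}

\section{Sending $\mu\searrow0$ and proof of Theorems \ref{MAIN} and \ref{CONES}}\label{S:end}

\begin{proof}[Proof of Theorem \ref{MAIN}]
If the triangle is not acute, the claim follows from Propositions \ref{P:blow} and \ref{P:obt}, after relabeling the wells. Suppose then that it is acute.

By Lemma \ref{L:comp}, a subsequence of the maps $u_n$ of Proposition \ref{P:triple} converges to an entire minimizer $u_*$ of $\I_{\lambda_1}$. It satisfies $D_i(u_*;0,1)\ge\sigma$ for each $i$. Lemma \ref{L:diffuse}, with $\mu=0$, shows that $D_i(u_*;0,2^l)\ge\sigma$ implies $D_i(u_*;0,2^{l+1})>\sigma$ for every $l\ge0$. Consequently
\begin{equation}\label{allscales}
D_i(u_*;0,R)\ge\frac\sigma4\qquad\text{for all }R\ge1\ \text{ and }\ i=1,2,3 .
\end{equation}
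The map $u:=u_*(\lambda_1^{-1/(2s)}\,\cdot)$ is a bounded entire minimizer of $\I$.

Let $R_k\to+\infty$. By Proposition \ref{P:blow}, along a subsequence, $u(R_k\,\cdot)$ converges to a minimizing cone $Y$. By \eqref{allscales}, all three phases of $Y$ are nonempty. By Proposition \ref{P:list}, $Y$ is a triple junction.

It remains to prove the locally uniform convergence. Let $y_k\to y$, and suppose that $Y=a_i$ in $B_{2r}(y)$. We must show that $u(R_ky_k)\to a_i$. For $j\ne i$, we have $D_j(u;R_ky_k,rR_k)\to0$. Put $\rho_l:=2^l\lambda_0^{1/(2s)}$. Starting from the largest $\rho_l$ not exceeding $rR_k$ and iterating Lemma \ref{L:diffuse}, we get, for large $k$,
\[
D_j(u;R_ky_k,\rho_l)\le\sigma\qquad\text{for all }l\ge0\text{ with }\rho_l\le rR_k .
\]
By Lemma \ref{L:comp} and the uniform H\"older estimate, any subsequence of $u(R_ky_k+\cdot)$ has a further subsequence that converges locally uniformly to an entire minimizer $\tilde u$. This limit satisfies $D_j(\tilde u;0,\rho_l)\le\sigma$ for all $l\ge0$ and $j\ne i$.

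By Lemma \ref{L:sharp}(b), a blow-down of $\tilde u$ along the radii $\rho_l$ has no phase $j\ne i$ in $B_{1/2}$. Being a cone, it is the constant $a_i$. Proposition \ref{P:blow} gives $\tilde u\equiv a_i$, and so $u(R_ky_k)\to a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CONES}]
The list of possible cones is given by Proposition \ref{P:list}. Constants are minimizing. For a cone of type (ii), the two corresponding phases of any competitor are compact perturbations of half-planes. So the cone is minimizing, by \eqref{sumper} and the minimality of half-planes.

Let $N=3$. The potential $W(p):=\prod_i|p-a_i|^2$ satisfies our assumptions. By Theorem \ref{MAIN} and Proposition \ref{P:blow}, some triple junction is a minimizing cone. All the others are obtained from it by rotations and reflections, so they are minimizing too.

Finally, let $N>3$ and let the weights be equal. In a competitor for a triple junction, replace every value that the junction does not take by one fixed value that it takes. This does not increase the energy, and it reduces the claim to the case $N=3$.
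\end{proof}

\appendix

\section{A rounding lemma}

We prove here the fact used in Step 3 of Proposition \ref{P:one}. Rounding to admissible labels at random is a familiar device in combinatorial optimization, see for instance \cite{KT}.

\begin{lemma}\label{L:round}
Let $a_1,\dots,a_N$ be orthogonal, with $|a_i|^2=c_i>0$. Let $\Z:=\{a_1,\dots,a_N\}$ and $\mathcal V:=\{a_i+a_j-a_1:\ 1\le i,j\le N\}$. There is a random map $\pi:\mathcal V\to\Z$, equal to the identity on $\Z$, such that
\[
\mathbb E\,|\pi(p)-\pi(q)|^2\le|p-q|^2\qquad\text{for all }p,q\in\mathcal V .
\]
Moreover, $|\pi(p)-a_1|^2\le|p-a_1|^2-3c_1$ for all $p\in\mathcal V\setminus\Z$.
\end{lemma}

\begin{proof}
A point $p=a_i+a_j-a_1$ determines the unordered pair $\{i,j\}$. If $j=1$ or $j=i$, let $\pi(p):=a_i$. If $i$, $j$ and $1$ are distinct, let $\pi(p):=a_i$ with probability $c_i/(c_i+c_j)$, and $\pi(p):=a_j$ otherwise. In all cases $\pi(p)\in\{a_i,a_j\}$, and
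\begin{equation}\label{half}
\mathbb E\,|\pi(a_i+a_j-a_1)-a_i|^2\le c_j\qquad\text{whenever }i\ne1 .
\end{equation}
Let $q=a_k+a_l-a_1\ne p$. If the pairs $\{i,j\}$ and $\{k,l\}$ have no common index, then
\[
|p-q|^2=|a_i+a_j|^2+|a_k+a_l|^2\ge|\pi(p)|^2+|\pi(q)|^2=|\pi(p)-\pi(q)|^2 .
\]
If they have the index $1$ in common, then $p,q\in\Z$ and there is nothing to prove. Otherwise we may assume that $i=k\ne1$ and $j\ne l$, so that $|p-q|^2=c_j+c_l$. By \eqref{weights}, squared distances satisfy the triangle inequality on $\Z$. Hence \eqref{half} gives
\[
\mathbb E\,|\pi(p)-\pi(q)|^2\le\mathbb E\,|\pi(p)-a_i|^2+\mathbb E\,|\pi(q)-a_i|^2\le c_j+c_l .
\]
Finally, if $p\notin\Z$, then $i,j\ne1$, and
\[
|p-a_1|^2=|a_i+a_j|^2+4c_1\ge|\pi(p)|^2+4c_1=|\pi(p)-a_1|^2+3c_1 .\qedhere
\]
\end{proof}

\end{document}
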